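\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{\mathbb{R}^{3}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cc}{\mathcal{C}_c^{\infty}(\Rd,\C^2)}
\newcommand{\Ccc}{\mathcal{C}_c^{\infty}(\Rd,\C^4)}

\numberwithin{equation}{section}

\begin{document}

\title[Dirac operators with diagonal potentials]{A short proof of self-adjointness for Dirac operators with diagonal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arrizabalaga's theorem on distinguished self-adjoint extensions of Dirac operators with diagonal potentials, and of the Hardy-Dirac inequality behind it. For nonnegative potentials, including Coulombic and measure valued ones, we obtain the theorem with its original domain and constants. For potentials whose entries have opposite signs the original statement is false in general. We give a counterexample, prove a corrected statement, and show exactly when the original one holds.
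\end{abstract}

\maketitle

\section{Introduction}

This note concerns the self-adjointness in $L^2(\Rd,\C^4)$ of the Dirac operator
$$H_V=\begin{pmatrix} m-w_1 & D\\ D & -m-w_2\end{pmatrix},\qquad D:=-i\sigma\cdot\nabla ,$$
where $m>0$, the potential $V$ has diagonal entries $w_1$ (a function or a measure) and $w_2$ (a function), and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ with
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

For singular $V$ the operator may have many self-adjoint extensions; the classical ways of selecting one are surveyed in \cite{T,ELS1}. Esteban and Loss \cite{EL1,EL2} select it by eliminating the lower spinor and controlling the resulting quadratic form with a Hardy-Dirac inequality. General theories of this kind were later developed in \cite{SST,G,DES}. They take the inequality as a hypothesis, and their form domain is a completion of the test functions.

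Our subject is the theorem of Arrizabalaga \cite[Theorem 3.5]{A}. It asserts that $H_V$ is self-adjoint on the set of all $\psi\in\Hh\times L^2(\Rd,\C^2)$ with $H_V\psi\in L^2$, and that no other self-adjoint extension has its domain in $\Hh\times L^2(\Rd,\C^2)$. Here $\Hh$ consists of \emph{all} spinors with finite weighted energy. In two of the three cases considered there, $w_1$ and $w_2$ are nonnegative and dominated by radial weights. In the third, $w_1\le0\le w_2$ are only locally integrable. The proof in \cite{A} obtains a two-weight Hardy-Dirac inequality by solving an integral equation for an auxiliary weight in each eigenspace of the spin-orbit operator. It then checks surjectivity, injectivity and symmetry one after another. The last of these steps needs $\Cc$ to be dense in $\Hh$, which is not proved there.

We replace this by three short arguments.

\begin{enumerate}
\item The Hardy-Dirac inequality follows from two differential inequalities and Fubini's theorem, for functions and measures at once. No auxiliary weights or sums over eigenspaces are needed. Integration along rays comes from \cite{DDEV,A}, and the splitting by the sign of the spin-orbit operator from \cite{DELV}.
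\item A spinor orthogonal to $\Cc$ produces an $L^2$ solution of $\Delta\chi=(1+w_2)\chi$, which vanishes by Kato's argument for Schr\"odinger operators \cite{K}. This gives density for the weight $(1+w_2)^{-1}$ with any locally integrable $w_2\ge0$. Esteban, Lewin and S\'er\'e proved such results by constructing approximations, for $w_2\le 1/|x|$ in \cite[Theorem 1.4]{ELS1} and for Coulomb potentials of measures in \cite[Theorem 2]{ELS2}.
\item After adding a constant matrix to $H_V$, one computation shows that its inverse is $JJ^*$ minus a bounded real multiplication operator, for an explicit bounded $J$. Symmetry then needs no separate proof. This is the classical Frobenius-Schur formula (compare \cite{G}) for the form of \cite{EL1,A}, used as in the standard construction of the Friedrichs extension.
\end{enumerate}
Apart from basic Hilbert space theory and facts on harmonic functions, the only result we quote is Kato's inequality.

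The two nonnegative cases are obtained exactly as stated in \cite{A}. The third case cannot be, because it is false as stated. We prove that it holds if and only if $\Cc$ is dense in $\Hh$, and that it always holds once $\Hh$ is replaced by the closure of $\Cc$.

Sections \ref{sec:Hardy} and \ref{sec:Self-ad} contain the whole proof. Section \ref{sec:examples} contains examples, the last of which is the counterexample.

\section{Hardy-Dirac estimate}\label{sec:Hardy}

A radial measure $W$ on $\Rd$ is described by a nonnegative Borel measure $W(dr)$ on $(0,\infty)$ through
$$\int_{\Rd}Wf:=\int_0^\infty\int_{\Sp}f(r\omega)\,d\omega\;r^2\,W(dr).$$
A radial function corresponds to $W(dr)=W(r)\,dr$, and the surface measure of a sphere to a unit point mass.

\begin{definition}
Let $V_1$ be a radial measure, $V_2\geq0$ a radial measurable function, and $W=V_1+V_2$. We write $(V_1,V_2)\in\A$ if
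$$A_+:=\sup_{t>0}\frac1{t^2}\int_{(0,t)}r^2\,W(dr)\quad\text{and}\quad A_-:=\sup_{t>0}\ t^2\int_{(t,\infty)}\frac{W(dr)}{r^2}$$
are finite, and we set $A:=\max\{A_+,A_-\}$.
\end{definition}

In particular, $V_1$ and $V_2$ have finite mass on every ball. The following is the inequality of \cite[Theorem 2.2 and Remark 2.9]{A}. Nonsmooth $\phi$ and $\gamma=0$ are covered in Remark \ref{rem:trace}.

\begin{thm}\label{thm:Hardy}
If $(V_1,V_2)\in\A$, $\gamma>0$ and $\phi\in\Cc$, then
\begin{equation}\label{hardy}
\int_{\Rd}V_1|\phi|^2\le A^2\int_{\Rd}\frac{|D\phi|^2}{V_2+\gamma}+\gamma\int_{\Rd}|\phi|^2 .
\end{equation}
\end{thm}

We first recall some algebra. Write $x=r\omega$ with $\omega\in\Sp$, and $L=-ix\wedge\nabla$. The rule $(\sigma\cdot X)(\sigma\cdot Y)=X\cdot Y+i\sigma\cdot(X\wedge Y)$ gives $D^2=-\Delta$ and
\begin{equation}\label{polar}
(\sigma\cdot\omega)(\sigma\cdot\nabla)=\partial_r-\frac{\sigma\cdot L}{r},\qquad (\sigma\cdot L)(\sigma\cdot L+1)=-\Delta_{\Sp}.
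\end{equation}
The symmetric operator $\sigma\cdot L$ preserves the $\C^2$-valued spherical harmonics of each degree $\ell$. It vanishes for $\ell=0$, and for $\ell\ge1$ its eigenvalues lie in $\{\ell,-\ell-1\}$ by \eqref{polar}. Hence its spectral projections $P_+$ for $[0,\infty)$ and $P_-$ for $(-\infty,-2]$ add up to the identity of $L^2(\Sp,\C^2)$.

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
Let $g=(\sigma\cdot\omega)(\sigma\cdot\nabla)\phi$, so that $|g|=|D\phi|$. Regard $\phi$ and $g$ as functions of $r$ with values in $L^2(\Sp,\C^2)$, whose norm we denote by $\|\cdot\|$, and put
$$u_\pm=\|P_\pm\phi\|^2,\qquad f_\pm=2\|P_\pm\phi\|\,\|P_\pm g\|.$$
By \eqref{polar}, $\partial_rP_\pm\phi=r^{-1}(\sigma\cdot L)P_\pm\phi+P_\pm g$. Taking the inner product with $P_\pm\phi$ gives
$$u_+'\ge-f_+,\qquad (r^4u_-)'\le r^4f_- .$$
Since $u_+$ vanishes for large $r$ and $u_-$ is bounded,
$$u_+(r)\le\int_r^\infty f_+(t)\,dt,\qquad u_-(r)\le\frac1{r^4}\int_0^r f_-(t)\,t^4\,dt.$$
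Integrate both inequalities against $r^2W(dr)$. By Fubini's theorem and the definition of $A_\pm$,
$$\int_{\Rd}(V_1+V_2)|\phi|^2\le\int_0^\infty(A_+f_++A_-f_-)\,t^2\,dt .$$
By the Cauchy-Schwarz inequality,
$$A_+f_++A_-f_-\le 2A\|\phi\|\,\|g\|\le \frac{A^2\|g\|^2}{V_2+\gamma}+(V_2+\gamma)\|\phi\|^2 .$$
Insert this bound and cancel the finite term $\int_{\Rd}V_2|\phi|^2$.
\end{proof}

\section{Self-adjointness}\label{sec:Self-ad}

We assume one of the following hypotheses.
\begin{itemize}
\item[(P)] $w_1$ is a function or a measure, $w_2$ is a function, and $0\le w_j\le c_jV_j$ for $j=1,2$, where $(V_1,V_2)\in\A$, $c_1,c_2>0$ and $\theta:=c_1c_2A^2<1$.
\item[(N)] $w_1\le0\le w_2$ are locally integrable functions.
\end{itemize}
Hypothesis (P) contains those of \cite[Propositions 3.2 and 3.3]{A}, and (N) is that of \cite[Proposition 3.1]{A}.

For locally integrable $a,b\ge1$, let $\Hh(a,b)$ be the space of all $\phi\in L^2(\Rd,\C^2)$ such that the distribution $D\phi$ is in $L^1_\loc$ and
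$$\|\phi\|_{\Hh(a,b)}^2:=\int_{\Rd}a|\phi|^2+\int_{\Rd}\frac{|D\phi|^2}{b}<\infty .$$
It is a Hilbert space, because convergence in $L^2(1/b)$ implies convergence in $L^1_\loc$ by the Cauchy-Schwarz inequality.

We shall use Kato's inequality (\cite{K}, \cite[Theorem X.27]{RS}): \emph{if $u$ and $\Delta u$ belong to $L^1_\loc(\Rd,\C)$, then $\Delta|u|\ge\operatorname{Re}(\bar u\,\Delta u/|u|)$ in the sense of distributions, the right side being $0$ where $u=0$.}

\begin{pro}\label{pro:density}
For every locally integrable $b\ge1$, $\Cc$ is dense in $\Hh(1,b)$.
\end{pro}

\begin{proof}
Let $\phi$ be orthogonal to $\Cc$ and set $\chi=D\phi/b$, which is in $L^2$ because $b\ge1$. Orthogonality means that $D\chi=-\phi$. Hence
$$\Delta\chi=-D^2\chi=D\phi=b\chi\in L^1_\loc .$$
By Kato's inequality, each component $u$ of $\chi$ satisfies $\Delta|u|\ge b|u|\ge0$. The mollifications of $|u|$ are thus nonnegative and subharmonic, and they tend to zero at infinity since $u\in L^2$. They vanish by the maximum principle. So $\chi=0$ and $\phi=-D\chi=0$.
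\end{proof}

From now on $b=1+w_2$. As in \cite{A}, let $\Hh=\Hh(1,b)$ under (P) and $\Hh=\Hh(1-w_1,b)$ under (N). Let $\Hh_0$ be the closure of $\Cc$ in $\Hh$. We have just shown that $\Hh_0=\Hh$ under (P).

\begin{pro}\label{pro:form}
Let $M=1+c_1/c_2$ under {\rm(P)} and $M=1$ under {\rm(N)}. Then
$$q(\phi,\eta):=\int_{\Rd}(M-w_1)\,\phi\cdot\overline\eta+\int_{\Rd}\frac{D\phi\cdot\overline{D\eta}}{b}$$
is an inner product on $\Hh$ equivalent to the original one.
\end{pro}

\begin{proof}
Under (N) it is the original one. Under (P), Theorem \ref{thm:Hardy} with $\gamma=1/c_2$ gives
$$\int_{\Rd}w_1|\phi|^2\le\theta\int_{\Rd}\frac{|D\phi|^2}{b}+\frac{c_1}{c_2}\int_{\Rd}|\phi|^2,\qquad\phi\in\Cc .$$
By density, the map $\phi\mapsto\phi$ from $\Cc$ to $L^2(w_1)$ extends to $\Hh$ with the same bound. If $w_1$ is a function, the extension is still $\phi\mapsto\phi$, as one sees along an a.e.\ convergent subsequence. If $w_1$ is a measure, the extension defines the values of $\phi$ almost everywhere with respect to $w_1$. In both cases $(1-\theta)\|\phi\|_\Hh^2\le q(\phi,\phi)\le M\|\phi\|_\Hh^2$.
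\end{proof}

\begin{remark}\label{rem:trace}
(i) For a singular measure $w_1$, it is assumed in \cite{A} that $w_2$ is bounded on an open set $U$ containing the support of $w_1$, and the Sobolev trace of $\phi$ is used. The two definitions then agree. Indeed, for $\zeta\in\mathcal C_c^\infty(U)$ we have $\|\nabla(\zeta\phi)\|_{L^2}=\|D(\zeta\phi)\|_{L^2}\le C_\zeta\|\phi\|_\Hh$, so convergence in $\Hh$ implies convergence in $H^1_\loc(U)$.

(ii) The same extension argument in $\Hh(1,1+V_2/\gamma)$ gives \eqref{hardy} for every $\phi\in L^2(\Rd,\C^2)$ for which the right side is finite. Letting $\gamma\downarrow0$ then gives the case $\gamma=0$.
\end{remark}

For $\phi\in\Hh$ the product $w_1\phi$ is a distribution, since $\phi\in L^2(|w_1|)$ and $|w_1|$ has finite mass on balls. The domain considered in \cite{A} is
$$\Dd:=\{(\phi,\chi)\in\Hh\times L^2(\Rd,\C^2):\ w_2\chi\in L^1_\loc,\ H_V(\phi,\chi)\in L^2(\Rd,\C^4)\},$$
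where $H_V$ acts in the sense of distributions. (It is written there with $H_V+\lambda$, which gives the same set.) Let $\Dd_0$ consist of the pairs in $\Dd$ with $\phi\in\Hh_0$.

By a \emph{self-adjoint extension} of $H_V$ we mean a self-adjoint operator that acts on its domain as $H_V$ does in the sense of distributions. If $w_1,w_2\in L^2_\loc$, these are exactly the usual self-adjoint extensions of $H_V$ on $\Ccc$, because the adjoint of that operator is the distributional one. Otherwise $H_V$ does not map $\Ccc$ into $L^2$, and the distributional meaning is the one that the uniqueness proof in \cite{A} uses.

\begin{thm}\label{thm:main}
Under {\rm(P)}, $H_V$ is self-adjoint on $\Dd$, and it has no other self-adjoint extension with domain contained in $\Hh\times L^2(\Rd,\C^2)$. Under {\rm(N)}, the same holds with $\Dd_0$ and $\Hh_0$ in place of $\Dd$ and $\Hh$.
\end{thm}

\begin{proof}
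Under (P) we have $\Hh_0=\Hh$ and $\Dd_0=\Dd$, so we work with $\Hh_0$ and $\Dd_0$ in both cases. The operator
$$T:=\begin{pmatrix}M-w_1&D\\ D&-b\end{pmatrix}$$
differs from $H_V$ by a constant real diagonal matrix, so it suffices to consider $T$. Equip $\Hh_0$ with the inner product $q$. Since $b\ge1$, the map
$$J:\Hh_0\to L^2(\Rd,\C^4),\qquad J\eta=(\eta,\ D\eta/b),$$
is bounded.

Let $(\phi,\chi)\in\Hh_0\times L^2(\Rd,\C^2)$ and $F=(F_1,F_2)\in L^2(\Rd,\C^4)$. The second row of the equation $T(\phi,\chi)=F$ says that $\chi=(D\phi-F_2)/b$. With this $\chi$, the first row says that
\begin{equation}\label{weak}
q(\phi,\eta)=(F_1,\eta)_{L^2}+(F_2,D\eta/b)_{L^2}=(F,J\eta)_{L^2}
\end{equation}
for all $\eta\in\Cc$. Such $\eta$ are dense in $\Hh_0$, so \eqref{weak} is equivalent to $\phi=J^*F$. Therefore
\begin{equation}\label{inverse}
T(\phi,\chi)=F\quad\Longleftrightarrow\quad(\phi,\chi)=RF:=JJ^*F-(0,\ F_2/b).
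\end{equation}
As $RF\in\Hh_0\times L^2(\Rd,\C^2)$ for every $F$, this shows that $R$ is injective with range $\Dd_0$, and that $T=R^{-1}$ on $\Dd_0$. By its formula, $R$ is bounded and self-adjoint. The inverse of an injective self-adjoint operator is densely defined and self-adjoint, so $T$ is self-adjoint on $\Dd_0$.

A self-adjoint extension with domain in $\Hh_0\times L^2(\Rd,\C^2)$ is a restriction of this one, by the definition of $\Dd_0$. Two self-adjoint operators of which one restricts the other are equal.
\end{proof}

\begin{remark}\label{rem:necessary}
Under (N), Theorem \ref{thm:main} is the statement of \cite{A} whenever $\Hh_0=\Hh$. If $\Hh_0\ne\Hh$, both assertions of that statement fail.

To see this, define $\widetilde J$ and $\widetilde R$ as above with $\Hh$ in place of $\Hh_0$. Then $\phi=\widetilde J^*F$ still satisfies \eqref{weak}, so $T\widetilde RF=F$. Thus $\widetilde R$ is injective, and $\widetilde R^{-1}$ is a self-adjoint restriction of $T$ on $\Dd$. The upper components of its domain form the range of $\widetilde J^*$, which is dense in $\Hh$ because $\widetilde J$ is injective. So this domain is not contained in $\Dd_0$, and uniqueness fails. Moreover, $H_V$ on $\Dd$ properly extends a self-adjoint operator, so it is not symmetric.
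\end{remark}

\section{Some Examples}\label{sec:examples}

\subsection{Coulomb and shell potentials}
For $V_1=V_2=1/|x|$ we have $A=1$, so (P) holds when $0\le w_j\le\nu_j/|x|$ and $\nu_1\nu_2<1$. For $V_1=\delta_{|x|=r_0}$ and $V_2=1/|x|$ we have $A=3/2$, so (P) holds when $w_1=c\,\delta_{|x|=r_0}$ with $c>0$, $0\le w_2\le\nu/|x|$ and $c\nu<4/9$. These are the ranges found in \cite[Section 4]{A}.

\subsection{Opposite signs with $\Hh_0=\Hh$}
Assume (N) and put $a=1-w_1$. The statement of \cite{A} holds unchanged in each of the following situations.

(i) \emph{$|w_j|\le CV_j$ for $j=1,2$, with $(V_1,V_2)\in\A$ and any constant $C$.} By Remark \ref{rem:trace}(ii), $\Hh=\Hh(1,b)$ with equivalent norms, so Proposition \ref{pro:density} applies.

(ii) \emph{Every point has a neighborhood on which $w_1$ or $w_2$ is bounded.} First, $\Cc$ is dense in $\Hh(a,1)$, because an orthogonal vector solves $\Delta\phi=a\phi\in L^1_\loc$ and vanishes as in Proposition \ref{pro:density}. Next, multiplication by $\zeta\in\mathcal C_c^\infty(\Rd)$ is bounded on all these spaces, and $\zeta(\cdot/n)\phi\to\phi$ in $\Hh$ if $\zeta=1$ near $0$. By a partition of unity we may therefore assume that $\phi\in\Hh$ has compact support in an open ball on which $a$ or $b$ is bounded. Approximate $\phi$ in $\Hh(1,b)$ or $\Hh(a,1)$, respectively. Multiplying by a cut-off supported in the ball and equal to $1$ on the support of $\phi$ gives convergence in $\Hh$.

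\subsection{Opposite signs with $\Hh_0\ne\Hh$}
As in Zhikov's examples for scalar weighted Sobolev spaces \cite{Z}, we exhibit a nonzero bounded functional that vanishes on test functions. Ours is built from two interlaced sequences of charged balls.

\begin{pro}\label{pro:counter}
There are compactly supported $w_1\le0\le w_2$, belonging to $L^p(\Rd)$ for all $1\le p<3$, such that $\Hh_0\neq\Hh$. For these potentials $H_V$ is not symmetric on $\Dd$.
\end{pro}

\begin{proof}
For $n\ge1$ let $r_n=2^{-n}$, $\epsilon_n=1/(8n^2)$ and $h_n=\epsilon_n^{-4}r_n^{-1}$. Let $B_n$ be the ball of radius $\epsilon_nr_n$ centered at $x_n=r_ne_3$, where $e_3=(0,0,1)$. Then
\begin{equation}\label{sep}
|x-x_k|\ge\tfrac38\max\{r_n,r_k\}\qquad\text{for }x\in B_n,\ k\ne n,
\end{equation}
so the balls are disjoint. Define
$$w_1=-\sum_{n\text{ even}}h_n\mathbf 1_{B_n},\qquad w_2=\sum_{n\text{ odd}}h_n\mathbf 1_{B_n},$$
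and $a=1-w_1$, $b=1+w_2$. Both potentials are in $L^p$ for $p<3$, because $h_n^p|B_n|=C\epsilon_n^{3-4p}r_n^{3-p}$ is summable.

The Lipschitz vector fields
$$E_n(x)=\frac{r_n\,(x-x_n)}{\max\{|x-x_n|,\ \epsilon_nr_n\}^3}$$
are curl free, are harmonic outside $\overline{B_n}$, and satisfy
$$\operatorname{div}E_n=\rho_n:=\frac{4\pi r_n}{|B_n|}\mathbf 1_{B_n},\qquad\|E_n\|_{L^2}^2=\frac{Cr_n}{\epsilon_n}.$$
With $\xi=(1,0)\in\C^2$, the series
$$\phi=\sum_{n\text{ odd}}(\sigma\cdot E_n)\xi,\qquad\chi=\sum_{n\text{ even}}(\sigma\cdot E_n)\xi$$
therefore converge in $L^2$. Moreover, $\sigma\cdot\nabla\phi=\sum_{n\text{ odd}}\rho_n\xi$ and $\sigma\cdot\nabla\chi=\sum_{n\text{ even}}\rho_n\xi$ belong to $L^1$.

Let $G_n$ be the sum of the $E_k$ with $k-n$ odd. By \eqref{sep}, on $B_n$ this field is harmonic and
$$|\nabla G_n|\le C\sum_k\frac{r_k}{\max\{r_n,r_k\}^3}\le\frac{C}{r_n^2}.$$
At the center, $r_nE_{n\pm j}(x_n)=\pm2^j(2^j-1)^{-2}e_3$. The terms with $j<n$ cancel in pairs, which leaves
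$$r_nG_n(x_n)=s_ne_3,\qquad 0<s_n:=\sum_{j\ge n,\ j\text{ odd}}\frac{2^j}{(2^j-1)^2}\le8r_n .$$
Since $r_n\le C\epsilon_n$, it follows that $|G_n|\le C\epsilon_n/r_n$ on $B_n$. Hence
$$\int_{B_n}\Big(h_n|G_n|^2+\frac{\rho_n^2}{h_n}\Big)\le C\epsilon_n,$$
which is summable. On $B_n$ we have $|\phi|=|G_n|$ for even $n$ and $|\chi|=|G_n|$ for odd $n$. Thus $\phi\in\Hh(a,b)=\Hh$ and $\chi\in\Hh(b,a)$.

By the Cauchy-Schwarz inequality, the functional
$$\Lambda(\eta)=\int_{\Rd}(\sigma\cdot\nabla\eta)\cdot\overline\chi+\int_{\Rd}\eta\cdot\overline{\sigma\cdot\nabla\chi}$$
is bounded on $\Hh$. It vanishes on $\Cc$ by the definition of $\sigma\cdot\nabla\chi$, and hence on $\Hh_0$. On the other hand, the mean value property gives
$$\Lambda(\phi)=\sum_{n\ge1}\int_{B_n}\rho_n\,G_n\cdot e_3=4\pi\sum_{n\ge1}s_n>0 .$$
So $\phi\notin\Hh_0$. The last assertion follows from Remark \ref{rem:necessary}.
\end{proof}

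\end{document}
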